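\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zf}{\textsf{\textup{ZF}}}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\dc}{\textsf{\textup{DC}}}
\newcommand{\gch}{\textsf{\textup{GCH}}}
\newcommand{\sch}{\textsf{\textup{SCH}}}
\newcommand{\psp}{\textsf{\textup{PSP}}}
\newcommand{\AP}{\textsf{\textup{AP}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pk}{\mathcal{P}(\kappa)}
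\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\cat}{{}^\curvearrowright}
\newcommand{\tr}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Quantifier Elimination in Higher Solovay Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poveda and Thei on the combinatorics of $L(\Pk)$ after Merimovich's supercompact extender-based Prikry forcing, including the $\kappa$-Perfect Set Property of Dimonte, Poveda and Thei. The main step is that infinitary formulas of the ground model admit elimination of quantifiers over $\Pk$. This replaces the constellation lemma and the homogeneity arguments of the earlier proof.
\end{abstract}

\maketitle

\section{Introduction}

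Solovay \cite{Sol70} showed that after the L\'evy collapse of an inaccessible cardinal all sets of reals in $L(\mathbb R)$ have the classical regularity properties. At a strong limit cardinal $\kappa$ of countable cofinality the corresponding model is $L(\Pk)$. It was first studied under Woodin's axiom $I_0$, from which Shi and Trang \cite{ShiTrang} derived the failure of many combinatorial principles at $\kappa^+$.

Much less than $I_0$ is needed for such results. Dimonte, Poveda and Thei \cite{DPT}, extending work of Kafkoulis \cite{Kaf}, obtained the $\kappa$-Perfect Set Property in $L(\Pk)$ by means of Merimovich's forcing \cite{Mer}. Poveda and Thei then established the following description of that model \cite[Theorem~1.1]{PT}. They assume $\gch$, which will not be needed here.

\begin{theorem}[Main theorem]\label{thm: main}
Suppose that $\lambda$ is inaccessible and $\kappa<\lambda$ is ${<}\lambda$-supercompact. Let $G$ be $V$-generic for the associated Merimovich forcing $\PP$, and put $N=L(\Pk^{V[G]})$. In $V[G]$, $\kappa$ is a strong limit cardinal of cofinality $\omega$ and $\kappa^+=\lambda$. The model $N$ satisfies $\zf+\dc_\kappa$ and the following statements:
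\begin{enumerate}
\item all subsets of ${}^\omega\kappa$ have the $\kappa$-Perfect Set Property;
\item $\kappa$ carries no scale;
\item both $\sch_\kappa$ and $\Diamond_{\kappa^+}$ fail;
\item $\kappa^+$ does not inject into $\Pk$;
\item $\AP_\kappa$ fails;
\item some $\kappa$-mad family has size $\kappa$;
\item $\kappa\xrightarrow{\mathrm{OD}}(\omega)^\omega_{V_\mu}$ for all $\mu<\kappa$.
\end{enumerate}
If moreover $U\in V$ is a normal measure on $\lambda$, then:
\begin{enumerate}
\item[$(\aleph)$] $\kappa^+$ is measurable in $L(\Pk^{V[G]},U)$;
\item[$(\beth)$] in some extension $V[G\ast H]$ of $V[G]$ by a $\lambda$-distributive forcing, the filter $\mathrm{Cub}_\lambda\res(E^\lambda_{\mathrm{Reg}})^V$ is an $L(\Pk,U)^{V[G\ast H]}$-ultrafilter.
\end{enumerate}
\end{theorem}

As in Solovay's theorem, the difficulty is to compute truth in $N$ inside small intermediate extensions. In \cite{DPT,PT} this is done with the \emph{constellation lemma} \cite[Lemma~3.18]{DPT}: any generic in $V[G]$ for a small subforcing extends to a $\PP$-generic $G^*$ such that $V[G^*]$ and $V[G]$ have the same subsets of $\kappa$. That lemma is built on the $\Sigma$-Prikry framework, a system of projections between Boolean completions, and repeated use of an interpolation lemma for quotient forcings. Straffelini and Thei \cite{ST} axiomatized the resulting models, and their characterization also proceeds by constructing a new generic for the whole forcing.

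\smallskip

Our proof never changes $G$. Consider the infinitary formulas, belonging to $V$, which speak about subsets of $\kappa$. A quantifier-free formula of this kind is an $\infty$-Borel code, so its truth is absolute. We show that \emph{every formula is equivalent in $V[G]$ to a quantifier-free one} (Theorem~\ref{thm: QE}). Two properties of $V[G]$ are responsible:
\begin{itemize}
\item each subset of $\kappa$ is added by a tree Prikry forcing of size less than $\lambda$;
\item for each of these forcings, meeting countably many suitable dense sets guarantees genericity over $V$.
\end{itemize}
By the first, $\exists w\,\psi(a,w)$ holds exactly when $a$ is the value of a name under a generic filter that contains a condition forcing a witness. By the second, this is a quantifier-free property of $a$. It follows that every subset of $\Pk$ in $N$ has an absolute definition, and from there the classical arguments go through.

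\smallskip

Several ingredients are borrowed. The Prikry property, capturing and the cardinal structure are due to Merimovich \cite{Mer} (see also \cite{GM,DPT}); we reprove them in the form we need. The idea of building generics for small Prikry-type forcings inside $V[G]$ comes from \cite{Kaf} and \cite[Lemma~3.4]{DPT}. Lemma~\ref{lem: sigma} is the $\Sigma$-construction of Solovay \cite{Sol70}. Kanovei \cite{Kanovei} used that construction to reprove Zapletal's theorem that the values of a name over a countable model form a Borel set. Further debts are recorded where they occur. Apart from textbook set theory, the proof quotes only the classical Facts~\ref{fact: Prikry} and~\ref{fact: LS}.

\smallskip

Section~\ref{sec: prelim} contains the definitions and everything we need about $\PP$. Section~\ref{sec: definability} proves the elimination of quantifiers, and Section~\ref{sec: combinatorics} deduces Theorem~\ref{thm: main}. There we also observe that (7) fails for arbitrary colorings in $N$, which answers a question from \cite[\S4]{PT}. Section~\ref{sec: questions} states an open question.

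\section{Preliminaries}\label{sec: prelim}

Throughout, $\kappa$, $\lambda$, $G$ and $N$ are as in Theorem~\ref{thm: main}. The symbol $\Pk$ stands for $\Pk^{V[G]}$, while $V_\alpha$ is always computed in the ground model. Unless stated otherwise, \emph{generic} means generic over $V$.

\subsection{Review on $L(\Pk)$ and its combinatorics}

We use the definitions of \cite{PT}. The spaces ${}^\omega\kappa$ and ${}^\kappa2$ carry the topologies whose basic open sets are given by proper initial segments. A set $A\s{}^\omega\kappa$ has the \emph{$\kappa$-Perfect Set Property} ($\kappa$-$\psp$) if $|A|\leq\kappa$ or $A$ contains a closed subset of ${}^\omega\kappa$ homeomorphic to ${}^\kappa2$.

A \emph{scale} at $\kappa$ is a $\kappa^+$-sequence that is increasing and cofinal, modulo finite sets, in the product of an $\omega$-sequence of regular cardinals converging to $\kappa$. The principle $\sch_\kappa$ says that $\Pk$ is in bijection with $\kappa^+$. The principle $\AP_\kappa$ asks for a sequence $\langle C_\alpha\mid\alpha<\kappa^+\rangle$ such that $C_\alpha$ is a club in $\alpha$ of order type $\cf(\alpha)$ for each limit $\alpha$, and such that for club many $\alpha$ all proper initial segments of $C_\alpha$ are listed before stage $\alpha$. A \emph{$\kappa$-mad family} is a maximal subfamily of $[\kappa]^\kappa$ with pairwise intersections of size ${<}\kappa$. Finally, $\kappa\xrightarrow{\mathrm{OD}}(\omega)^\omega_{V_\mu}$ says that each ordinal-definable $c\colon[\kappa]^\omega\to V_\mu$ is constant on $[h]^\omega$ for some $h\in[\kappa]^\omega$.

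Every element of $H_{\kappa^+}^{V[G]}$ is recovered from a relation on $\kappa$ by a transitive collapse. Hence $H_{\kappa^+}^{V[G]}\s N$, and $N$ computes ${}^\omega\kappa$, ${}^\kappa2$ and $\kappa^+$ as $V[G]$ does. The next argument is the usual one for $L(\mathbb R)$.

\begin{prop}\label{prop: DC}
$N\models\zf+\dc_\kappa$.
\end{prop}
\begin{proof}
Only $\dc_\kappa$ needs proof. In $N$, let $F\colon{}^{<\kappa}X\to\mathcal P(X)\setminus\{\emptyset\}$, and fix an ordinal $\theta$ and a surjection $\Phi\colon\theta\times\Pk\to X$. In $V[G]$, recursively choose $x_\gamma\s\kappa$ such that $\Phi(\alpha,x_\gamma)\in F(g\res\gamma)$ for some $\alpha$, and let $g(\gamma)=\Phi(\alpha,x_\gamma)$ for the least such $\alpha$. For every $\gamma\leq\kappa$ the sequence $\langle x_\xi\mid\xi<\gamma\rangle$ is in $N$, and so $g\res\gamma\in N$. Thus the recursion continues for $\kappa$ steps and yields $g\in N$ with $g(\gamma)\in F(g\res\gamma)$ for all $\gamma<\kappa$.
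\end{proof}

\subsection{Merimovich's forcing}

Work in $V$. Fix an elementary $j\colon V\to M$ with critical point $\kappa$, $j(\kappa)\geq\lambda$ and ${}^{<\lambda}M\s M$.

A \emph{domain} is a set $d\s\lambda$ with $|d|<\lambda$ and $\min d=\kappa$. A \emph{$d$-object} is a strictly increasing partial map $\nu$ from $d$ onto a bounded subset of $\kappa$, such that $\kappa\in\dom\nu$ and $\nu(\kappa)$ is inaccessible. In particular $|\nu|<\kappa$. Write $\nu\prec\nu'$ if $\dom\nu\s\dom\nu'$ and $\ran\nu\s\nu'(\kappa)$. A set $X$ of $d$-objects belongs to $E(d)$ if $\{\langle j(\alpha),\alpha\rangle\mid\alpha\in d\}\in j(X)$. An \emph{$E(d)$-tree} is a nonempty tree $T$ of finite $\prec$-increasing sequences of $d$-objects in which each node has an $E(d)$-large set of immediate successors. For $s\in T$ let $T_s=\{t\mid s^\smallfrown t\in T\}$. Sequences and trees are restricted to a smaller domain by restricting each object.

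A \emph{stem} is a function $f$ from a domain to $[\kappa]^{<\omega}$. A $\dom(f)$-object $\nu$ \emph{fits} $f$ if $f(\alpha)\s\nu(\kappa)$ for all $\alpha\in\dom\nu$. For any finite sequence $s$ of objects, $f_s$ is the stem with the same domain as $f$ given by
$$f_s(\alpha)=f(\alpha)\cup\{\nu(\alpha)\mid\nu\text{ occurs in }s\text{ and }\alpha\in\dom\nu\}.$$

\begin{definition}[\cite{Mer}]
A condition in $\PP$ is a pair $p=\langle f^p,T^p\rangle$, where $f^p$ is a stem with domain $d^p$, and $T^p$ is an $E(d^p)$-tree all of whose objects fit $f^p$.\footnote{In \cite{PT} objects may have unbounded range, but such objects never occur in a tree. Also, fitting is written there for the first level of the tree; it is needed on all levels for each $p\cat s$ to be a condition, and imposing it amounts to passing to a dense set.} For $s\in T^p$ let $p\cat s=\langle f^p_s,T^p_s\rangle$. We write $q\leq^*p$ if $f^p\s f^q$ and $T^q\res d^p\s T^p$, and we write $q\leq p$ if $q\leq^*p\cat s$ for some $s\in T^p$. The \emph{length} of $p$ is $|f^p(\kappa)|$.
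\end{definition}

Note that $\PP\s V_\lambda$. The following properties are read off from the definitions.
\begin{enumerate}
\item[(P1)] $E(d)$ is a $\kappa$-complete ultrafilter, and restriction projects $E(e)$ to $E(d)$ when $d\s e$. Given a stem $f$ on $d$, a $d$-object $\nu'$, $\alpha\in d$ and $\xi<\kappa$, almost every $\nu$ fits $f$ and satisfies $\nu'\prec\nu$, $\alpha\in\dom\nu$ and $\nu(\kappa)>\xi$.
\item[(P2)] If a stem $f$ extends the stems of fewer than $\kappa$ given conditions, then these have a common $\leq^*$-extension with stem $f$. For its tree, take all $\prec$-increasing sequences of objects fitting $f$ whose restrictions lie in the given trees.
\item[(P3)] If $d\s d^p$ is a domain, then $p\res d=\langle f^p\res d,T^p\res d\rangle$ is a condition and $p\leq^*p\res d$. If also $p\leq q$ and $d^q\s d$, then $p\res d\leq q$.
\end{enumerate}

For a domain $d$ let $\QQ_d=\{p\in\PP\mid d^p=d\}$ and $G_d=G\cap\QQ_d$. Since $|\QQ_d|<\lambda$, the cardinal $\lambda$ remains inaccessible after forcing with $\QQ_d$.

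\begin{lemma}
$G_d$ is a generic filter on $\QQ_d$.
\end{lemma}
\begin{proof}
It is a filter by (P3). Let $D\s\QQ_d$ be dense. We check that $D$ is predense in $\PP$. Given $p\in\PP$, we may assume $d\s d^p$ by (P2). Take $r\leq p\res d$ in $D$. Then $f^r=f^p_s\res d$ for some $s\in T^p$, so $r$ is compatible with $p\cat s$ by (P2).
\end{proof}

\subsection{The forcing tool box}

Say that $p\in\QQ_d$ \emph{secures} a set $D$ if, for some $n$, all extensions of $p$ in $\QQ_d$ of length at least $n$ belong to $D$.

\begin{lemma}[Prikry property]\label{lem: Prikry}
If $D_0,D_1\s\QQ_d$ are open and $D_0\cup D_1$ is dense, then each $p\in\QQ_d$ has a $\leq^*$-extension in $\QQ_d$ that secures $D_0$ or $D_1$. Consequently, $\QQ_d$ adds no bounded subsets of $\kappa$.
\end{lemma}
\begin{proof}
Call a stem $f$ on $d$ \emph{good} if some condition with stem $f$ secures $D_0$ or $D_1$. Suppose that $f_{\langle\nu\rangle}$ is good for almost all $\nu$. By countable completeness, the same $D_i$ and the same $n$ work for almost all $\nu$. Placing the witnessing trees above the corresponding nodes $\langle\nu\rangle$, and shrinking by (P1), we see that $f$ is good.

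So if $f$ is not good, we can build level by level a condition $\langle f,T\rangle$ such that no $f_s$ with $s\in T$ is good. This condition has no extension in $D_0\cup D_1$, which is absurd. Thus $f^p$ is good, and (P2) gives the first assertion. In particular, any statement is decided by some condition with stem $f^p$. By (P2), any fewer than $\kappa$ statements are decided by a single extension of $p$.
\end{proof}

\begin{lemma}\label{lem: proper}
In $V$, let $p\in\PP$, let $\langle D_\alpha\mid\alpha<\lambda\rangle$ be dense subsets of $\PP$, and let $S\s\lambda$ be a stationary set of ordinals of cofinality at least $\kappa$. There are $\delta\in S$ and $q\leq p$ such that $\{r\in D_\alpha\cap V_\delta\mid d^r\s d^q\}$ is predense below $q$ for every $\alpha<\delta$.
\end{lemma}
\begin{proof}
List as $\langle(s_\xi,\alpha_\xi)\mid\xi<\lambda\rangle$ all pairs consisting of a finite sequence of objects and an ordinal below $\lambda$. Define a continuous $\s$-increasing chain of stems $\langle f^\xi\mid\xi<\lambda\rangle$, starting from $f^0=f^p$. If there are a stem $h\supseteq f^\xi$ and a condition in $D_{\alpha_\xi}$ with stem $h_{s_\xi}$, choose such a pair, call the condition $r_\xi$, and let $f^{\xi+1}=h$. Otherwise let $f^{\xi+1}=f^\xi$.

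As $\lambda$ is inaccessible, there is $\delta\in S$ such that for every $\eta<\delta$ the following hold: $r_\eta\in V_\delta$ if it is defined, and all pairs $(s,\alpha)$ with $\alpha\leq\eta$ and $s$ a sequence of $\dom(f^\eta)$-objects are listed before $\delta$. Let $q\leq^*p$ have stem $f^\delta$.

Fix $\alpha<\delta$ and $r\leq q$. We may assume $r\in D_\alpha$. Take $s\in T^q$ with $f^\delta_s\s f^r$. Objects have size less than $\kappa\leq\cf(\delta)$, so $(s,\alpha)=(s_\xi,\alpha_\xi)$ for some $\xi<\delta$. The stem $h=f^\delta\cup(f^r\res(d^r\setminus d^q))$ extends $f^\xi$ and satisfies $h_s=f^r$. Hence $r_\xi$ was defined. Its stem is $f^{\xi+1}_s\s f^\delta_s\s f^r$. So $r_\xi$ belongs to the set in the statement, and it is compatible with $r$ by (P2).
\end{proof}

\begin{lemma}[Capturing]\label{lem: capturing}\hfill
\begin{enumerate}
\item Every function $x\colon\kappa\to V$ in $V[G]$ belongs to some $V[G_d]$. In particular, $\lambda$ is regular in $V[G]$.
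\item Every $S$ as in Lemma~\ref{lem: proper} is stationary in $V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\alpha<\kappa$ let $D_\alpha$ consist of the conditions deciding $\dot x(\alpha)$. By Lemma~\ref{lem: proper} and genericity, there is $q\in G$ such that each $D_\alpha$ contains some $r\in G$ with $d^r\s d:=d^q$. By (P3), such an $r$ has an extension in $G_d$. So $x$ can be computed from $G_d$.

(2) Let $p$ force that $\dot C$ is a club in $\lambda$, and let $D_\alpha$ consist of the conditions deciding $\min(\dot C\setminus\alpha)$ or incompatible with $p$. Intersecting $S$ with a club, we may assume that whenever $\alpha<\delta\in S$, the values decided by members of $D_\alpha\cap V_\delta$ are below $\delta$. For $q$ and $\delta$ given by Lemma~\ref{lem: proper}, $q$ forces that $\dot C$ is unbounded in $\delta$, and hence that $\delta\in\dot C$.
\end{proof}

For $\kappa\leq\alpha<\lambda$ let $F_\alpha=\bigcup\{f^p(\alpha)\mid p\in G,\ \alpha\in d^p\}$. By (P1) and density, $F_\alpha$ is a cofinal subset of $\kappa$ of order type $\omega$.

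\begin{lemma}[Cardinal structure]\label{lem: cardinals}
The following hold in $V[G]$.
\begin{enumerate}
\item All bounded subsets of $\kappa$ are in $V$, and $\kappa$ is a strong limit of cofinality $\omega$.
\item Each $Y\in V$ with $|Y|^V<\lambda$ is a countable union of sets in $V$ of size ${<}\kappa$.
\item $\kappa^+=\lambda$, and every $V$-regular cardinal in $[\kappa,\lambda)$ has cofinality $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemmas~\ref{lem: Prikry} and~\ref{lem: capturing}. For (2) we may assume that $Y$ is a domain $d$. Fix $p\in G_d$. For each $\xi\in F_\kappa$ choose $p_\xi\leq p$ in $G_d$ with $\xi\in f^{p_\xi}(\kappa)$. The set $d_\xi=\{\alpha\in d\mid f^{p_\xi}(\alpha)\neq f^p(\alpha)\}$ is in $V$. It has size ${<}\kappa$, being covered by the domains of finitely many objects. Objects fitting $f^{p_\xi}$ take only values above $\xi$, so $F_\alpha\cap\xi\s f^{p_\xi}(\alpha)$ for $\alpha\in d$. As each $F_\alpha$ is infinite, $d=\bigcup_{\xi\in F_\kappa}d_\xi$. Item (3) follows from (2) and the regularity of $\lambda$.
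\end{proof}

This proves the first assertion of Theorem~\ref{thm: main}. Fix in $V[G]$ infinite cardinals $\kappa_1<\kappa_2<\cdots$ with supremum $\kappa$, and let $\kappa_0=0$.

In Solovay's model a small forcing has only countably many dense sets in $V$. The next lemma is the substitute for this.

\begin{lemma}[Countably many dense sets]\label{lem: countable}
For each domain $d$ there is in $V[G]$ a sequence $\langle D^d_n\mid n<\omega\rangle$ of dense subsets of $\QQ_d$, each in $V$, such that every decreasing sequence of conditions $q_n\in D^d_n$ generates a generic filter on $\QQ_d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: cardinals}(2), the family of dense open subsets of $\QQ_d$ in $V$ can be written as $\bigcup_{n<\omega}\mathcal D_n$ with $\mathcal D_n\in V$ and $|\mathcal D_n|<\kappa$. Let $D^d_n$ be the set of conditions of length at least $n$ that secure every member of $\mathcal D_n$. It is dense by Lemma~\ref{lem: Prikry} and (P2). If $D\in\mathcal D_n$, then $q_n$ secures $D$, so $q_m\in D$ for all large $m$.
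\end{proof}

\section{Definability in $L(\Pk)$ of Merimovich's model}\label{sec: definability}

\subsection{Elimination of quantifiers}

\begin{definition}
The class $\mathcal L$ of formulas is generated \emph{in $V$} as follows. The atomic formulas are ``$\xi\in v$'', where $\xi<\kappa$ and $v$ is a variable. We close under negation, under $\exists v$, and under conjunctions and disjunctions of arbitrary sets of formulas having finitely many free variables altogether. Formulas are interpreted \emph{in $V[G]$}, with the variables ranging over $\Pk$.
\end{definition}

We allow a proper class of variables and rename bound variables without mention. If $\psi$ is quantifier-free, the truth value of $\psi(\vec a)$ is the same in all transitive models of $\zf$ containing $\psi$ and $\vec a$.

\begin{lemma}\label{lem: sigma}
To each domain $d$, finite tuple $\vec\tau$ of $\QQ_d$-names for subsets of $\kappa$, and $q\in\QQ_d$ one can assign in $V$ a quantifier-free $\sigma_{\vec\tau,q}(\vec v)\in\mathcal L$ such that, for all $\vec a$ from $\Pk$,
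$$\sigma_{\vec\tau,q}(\vec a)\iff\text{there is a generic $g\s\QQ_d$ in $V[G]$ with $q\in g$ and $\vec\tau_g=\vec a$.}$$
\end{lemma}
\begin{proof}
Let $\theta_q(\vec v)$ be the conjunction of all atomic and negated atomic formulas that $q$ forces to hold of $\vec\tau$. By recursion on $\alpha\leq\lambda$ define
$$\sigma^\alpha_q:=\theta_q\wedge\bigwedge_{\beta<\alpha}\ \bigwedge_{D}\ \bigvee_{r\in D,\ r\leq q}\sigma^\beta_r,$$
where $D$ ranges over the dense subsets of $\QQ_d$ in $V$. Let $\sigma_{\vec\tau,q}=\sigma^\lambda_q$.

If $g$ is generic and $\vec\tau_g=\vec a$, then by induction on $\alpha$ we have $\sigma^\alpha_q(\vec a)$ for all $q\in g$.

Conversely, assume $\sigma^\lambda_q(\vec a)$. The sets $\Sigma_\alpha=\{r\in\QQ_d\mid\sigma^\alpha_r(\vec a)\}$ decrease with $\alpha$, and $|\QQ_d|<\lambda$, so $\Sigma_\alpha=\Sigma_{\alpha+1}$ for some $\alpha<\lambda$. Thus every member of $\Sigma_\alpha$ has an extension in $\Sigma_\alpha\cap D$, for each dense $D\in V$. Since $q\in\Sigma_\alpha$, we can choose $q\geq q_0\geq q_1\geq\cdots$ with $q_n\in\Sigma_\alpha\cap D^d_n$. By Lemma~\ref{lem: countable} these conditions generate a generic filter $g$. Each statement ``$\xi\in\tau_i$'' is decided by some $q_n$, and $\theta_{q_n}(\vec a)$ says that the decision agrees with $a_i$. Hence $\vec\tau_g=\vec a$.
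\end{proof}

\begin{theorem}[Elimination of quantifiers]\label{thm: QE}
There is a map $\varphi\mapsto\varphi^*$, definable in $V$, which sends each $\varphi(\vec v)\in\mathcal L$ to a quantifier-free $\varphi^*(\vec v)\in\mathcal L$ equivalent to it in $V[G]$.
\end{theorem}
\begin{proof}
The map fixes atomic formulas and commutes with the connectives. For $\varphi=\exists w\,\psi(\vec v,w)$ let
$$\varphi^*:=\bigvee\{\sigma_{\vec\tau,q}(\vec v)\mid q\Vdash_{\QQ_d}\psi^*(\vec\tau,\rho)\},$$
where $d$ ranges over domains, $q$ over $\QQ_d$, and $\vec\tau,\rho$ over nice $\QQ_d$-names for subsets of $\kappa$. Assume inductively that $\psi$ and $\psi^*$ are equivalent.

Suppose that $\psi(\vec a,b)$ holds. By Lemma~\ref{lem: capturing} there are $d$ and nice names $\vec\tau,\rho$ whose values under $G_d$ are $\vec a,b$. By absoluteness $\psi^*(\vec a,b)$ holds in $V[G_d]$, so some $q\in G_d$ forces $\psi^*(\vec\tau,\rho)$. The filter $G_d$ witnesses $\sigma_{\vec\tau,q}(\vec a)$, and therefore $\varphi^*(\vec a)$ holds.

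Conversely, suppose that $\sigma_{\vec\tau,q}(\vec a)$ holds and $q\Vdash\psi^*(\vec\tau,\rho)$. Take $g\in V[G]$ as in Lemma~\ref{lem: sigma}. Then $\psi^*(\vec a,\rho_g)$ holds in $V[g]$, hence in $V[G]$. So $\rho_g$ witnesses $\varphi(\vec a)$.
\end{proof}

\subsection{From $\Pk$ to $L(\Pk)$}

It remains to see that $\mathcal L$ can express definitions over the constructible hierarchy. This is the familiar device of a ramified language, and it uses nothing about $\PP$.

Let $B\in V$ be a transitive set with $\kappa\s B$. Write $\langle N_\alpha\mid\alpha\in\mathrm{Ord}\rangle$ for the constructible hierarchy over $N_0=B\cup\Pk$, and $N(B)$ for its union. The cases of interest are $N(\kappa)=N$ and $N(\mathrm{tcl}(\{U\}))=L(\Pk,U)$.

\emph{Terms} are generated in $V$ by a single rule. Given a set-indexed, possibly empty, family of terms $u_i$ and formulas $\psi_i\in\mathcal L$, the expression
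$$t(\vec v)=\bigcup_{i\in I}\{u_i(\vec v,\vec w_i)\mid\psi_i(\vec v,\vec w_i)\}$$
is a term. Here $\vec v$ and the $\vec w_i$ are finite tuples of variables, and the $\vec w_i$ are bound in $t$. The \emph{value} $t(\vec a)$ is the set of all values $u_i(\vec a,\vec b)$ such that $i\in I$, $\vec b$ is from $\Pk$, and $\psi_i(\vec a,\vec b)$ holds. We omit $\psi_i$ when it is the empty conjunction. For instance, each $b\in V$ is the value of the closed term $\check b=\bigcup_{c\in b}\{\check c\}$, and the term $\underline v=\bigcup_{\xi<\kappa}\{\check\xi\mid\xi\in v\}$ has value $a$ at $a$.

\begin{lemma}\label{lem: terms}\hfill
\begin{enumerate}
\item To each $\Delta_0$ formula $\phi$ of set theory and terms $t_1,\dots,t_n$ one can assign in $V$ a formula $\tr{\phi(t_1,\dots,t_n)}\in\mathcal L$ which holds of $\vec a$ if and only if $\phi(t_1(\vec a),\dots,t_n(\vec a))$.
\item Every element of $N(B)$ is a value of a term. Every set that is ordinal definable in $N$ is the value of a closed term.
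\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $t$ as displayed above, translate bounded quantifiers by
$$\tr{\exists y\in t\ \phi(y)}:=\bigvee_{i\in I}\exists\vec w_i\,\bigl(\psi_i\wedge\tr{\phi(u_i)}\bigr),$$
and dually for $\forall y\in t$. Applying this to
$$(\forall y\in t\ \exists y'\in t'\ y=y')\wedge(\forall y'\in t'\ \exists y\in t\ y=y')$$
defines $\tr{t=t'}$ by recursion on the depth of $t$. Then let $\tr{t\in t'}=\tr{\exists y\in t'\ t=y}$, and continue by recursion on $\phi$.

(2) We define in $V$ sets of terms $\mathcal T_\alpha$ whose values are exactly the elements of $N_\alpha$. Let $\mathcal T_0=\{\check b\mid b\in B\}\cup\{\underline v\}$, and take unions at limits. Given $\mathcal T_\alpha$, the closed term $\Lambda=\bigcup_{u\in\mathcal T_\alpha}\{u(\vec w_u)\}$ has value $N_\alpha$; here $\vec w_u$ lists the free variables of $u$. Let $\mathcal T_{\alpha+1}$ consist of the terms
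\begin{equation}\label{eq: def}
\bigcup_{u\in\mathcal T_\alpha}\bigl\{u(\vec w_u)\bigm|\tr{\phi^\Lambda(u(\vec w_u),t_1(\vec v_1),\dots,t_n(\vec v_n))}\bigr\},
\end{equation}
where $\phi^\Lambda$ is a first-order formula with its quantifiers restricted to $\Lambda$, the terms $t_1,\dots,t_n$ are in $\mathcal T_\alpha$, and the tuples of variables have been made disjoint. The values of these terms are the subsets of $N_\alpha$ definable over $N_\alpha$ with parameters, as required.

If a set is ordinal definable in $N$, then by reflection it is a subset of some $N_\alpha$ (with $B=\kappa$) definable over $N_\alpha$ from ordinals $\beta_1,\dots,\beta_n$. Use \eqref{eq: def} with $t_i=\check\beta_i$.
\end{proof}

\begin{cor}[Absolute definitions]\label{cor: codes}
Let $Z\in N(B)$.
\begin{enumerate}
\item If $Z\s\Pk$, then $Z=\{x\mid\psi(\vec a,x)\}$ for some quantifier-free $\psi\in\mathcal L$ and some $\vec a$ from $\Pk$.
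\item If $Z\s V$, then $Z\in V[G_d]$ for some domain $d$.
\item If $Z$ is ordinal definable in $N$, there is a family $\langle\psi_b\mid b\in V_\kappa\rangle\in V$ of quantifier-free formulas such that $\langle x,b\rangle\in Z\iff\psi_b(x)$ for all $x\in\Pk$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $Z=t(\vec a)$, with $t$ closed in case (3). For (1) take $\psi=\tr{\underline w\in t}^*$, and for (3) take $\psi_b=\tr{\langle\underline w,\check b\rangle\in t}^*$. For (2) choose $Y\in V$ with $Z\s Y$, and $d$ with $\vec a\in V[G_d]$. Then $Z=\{b\in Y\mid\tr{\check b\in t}^*(\vec a)\}$ can be computed in $V[G_d]$.
\end{proof}

\section{Combinatorics in $L(\Pk)$}\label{sec: combinatorics}

We now prove the remaining clauses of Theorem~\ref{thm: main}. Unless stated otherwise we work in $V[G]$.

\subsection{The $\kappa$-Perfect Set Property}

The argument is Solovay's, with wider splitting.

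\begin{theorem}
In $N$, every $A\s{}^\omega\kappa$ has the $\kappa$-$\psp$.
\end{theorem}
\begin{proof}
If $|A|\leq\kappa$, the witnessing injection lies in $H_{\kappa^+}\s N$. So assume $|A|>\kappa$. Regard ${}^\omega\kappa$ as a subset of $\Pk$ via G\"odel pairing, and write $A=\{x\mid\psi(\vec a,x)\}$ with $\psi$ quantifier-free. The model $V[\vec a]$ is contained in an extension by some $\QQ_d$, so $|\Pk\cap V[\vec a]|\leq\kappa$. Pick $x\in A\setminus V[\vec a]$. Choose $d$ with $\vec a,x\in V[G_d]$, names $\vec\tau,\dot x$ for them, and $p\in G_d$ such that
$$p\Vdash_{\QQ_d}\psi(\vec\tau,\dot x)\ \wedge\ \dot x\in{}^\omega\kappa\setminus V[\vec\tau].$$
Call a generic filter $g\s\QQ_d$ in $V[G]$ \emph{suitable} if $p\in g$ and $\vec\tau_g=\vec a$. For suitable $g$, absoluteness of $\psi$ gives $\dot x_g\in A\setminus V[\vec a]$.

Let $\Sigma$ be the set of $q\leq p$ that belong to a suitable filter. Then $p\in\Sigma$, and each member of $\Sigma$ has an extension in $\Sigma\cap D^d_n$ for every $n$. Moreover $\Sigma=\{q\leq p\mid\sigma_{\vec\tau,q}(\vec a)\}$ belongs to $V[\vec a]$. For $q\in\Sigma$ and $m<\omega$ put
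$$Y_{q,m}=\{y\in{}^m\kappa\mid\text{some $r\leq q$ in $\Sigma$ forces $y\s\dot x$}\}.$$

\begin{claim}
$\sup_m|Y_{q,m}|=\kappa$ for every $q\in\Sigma$.
\end{claim}
\begin{proof}[Proof of claim]
Otherwise $Y=\bigcup_mY_{q,m}$ is a set in $V[\vec a]$ of size less than $\kappa$. By Lemma~\ref{lem: cardinals}(1), all subsets of $Y$ are in $V[\vec a]$. If $g$ is suitable and $q\in g$, the initial segments of $\dot x_g$ form such a subset. This contradicts $\dot x_g\notin V[\vec a]$.
\end{proof}

For $s\in\bigcup_n{}^{\kappa_n}2$ we define $q_s\in\Sigma$ and $y_s\in{}^{<\omega}\kappa$ with $q_s\Vdash y_s\s\dot x$. Let $q_\emptyset=p$ and $y_\emptyset=\emptyset$. Given $s\in{}^{\kappa_n}2$, choose $m_s$ with $|Y_{q_s,m_s}|\geq2^{\kappa_{n+1}}$; necessarily $m_s>|y_s|$. To the extensions $s'\in{}^{\kappa_{n+1}}2$ of $s$ assign pairwise distinct $y_{s'}\in Y_{q_s,m_s}$, and choose $q_{s'}\leq q_s$ in $\Sigma\cap D^d_n$ forcing $y_{s'}\s\dot x$.

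For $z\in{}^\kappa2$, the conditions $q_{z\res\kappa_n}$ generate a generic filter $g$ by Lemma~\ref{lem: countable}. It is suitable, because whatever a member of $\Sigma$ decides about ``$\xi\in\tau_i$'' agrees with $a_i$. Hence
$$\iota(z):=\bigcup_{n<\omega}y_{z\res\kappa_n}=\dot x_g\in A.$$
By construction $y_s\s\iota(z)$ if and only if $s\s z$, so $\iota$ is a homeomorphism onto its range. If $x'$ is in the closure of the range and $y_s\s x'$, then $x'\res m_s=y_{s'}$ for an extension $s'$ of $s$ on the next level. Iterating from $s=\emptyset$ gives $z$ with $\iota(z)=x'$, so the range is closed. Finally, the map $s\mapsto y_s$ lies in $H_{\kappa^+}$, and therefore $\iota\in N$.
\end{proof}

\subsection{Scales, $\sch$, diamond and approachability}

\begin{theorem}
Clauses \textup{(2)--(5)} of Theorem~\ref{thm: main} hold in $N$.
\end{theorem}
\begin{proof}
Let $\langle C_\alpha\mid\alpha<\lambda\rangle\in N$ be any sequence of subsets of $\lambda$. By Corollary~\ref{cor: codes}(2), applied to $\{\langle\alpha,\xi\rangle\mid\xi\in C_\alpha\}$, the sequence belongs to some $V[G_d]$, where $\lambda$ is inaccessible. So the $C_\alpha$ cannot be distinct subsets of $\kappa$, which gives (4). Also, for $\alpha=(\kappa^+)^{V[G_d]}<\lambda$, the set $C_\alpha$ cannot be cofinal in $\alpha$ of order type $\cf^N(\alpha)\leq\kappa$. This gives (5).

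A scale is an injection of $\kappa^+$ into ${}^\omega\kappa$, so (4) implies (2). A $\Diamond_{\kappa^+}$-sequence lists all subsets of $\kappa$. Thus each of $\sch_\kappa$ and $\Diamond_{\kappa^+}$ yields a well-ordering of $\Pk$. Its length is at least $\kappa^+$ by Cantor's theorem, so (4) implies (3).
\end{proof}

\subsection{A $\kappa$-mad family}

Clause (6) is a theorem of Erd\H os and Hechler \cite{EH} applied in $V[G]$, as noted in \cite{PT}. We include a proof.

\begin{theorem}
In $N$ there is a $\kappa$-mad family of size $\kappa$.
\end{theorem}
\begin{proof}
It suffices to find one in $V[G]$, since it will lie in $H_{\kappa^+}$. Let $\mu<\kappa$ be an infinite cardinal. Partition $\kappa$ into blocks $K_{n,\xi}$ of size $\kappa_{n+1}$, for $n<\omega$ and $\xi<\mu$. Extend the set of constant functions $\omega\to\mu$ to a maximal family $\mathcal F$ of infinite partial functions $\omega\to\mu$ with pairwise finite intersections. The sets $A_f=\bigcup_{n\in\dom f}K_{n,f(n)}$, for $f\in\mathcal F$, have size $\kappa$ and pairwise intersections of size ${<}\kappa$.

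Let $Y\in[\kappa]^\kappa$. As there are only $\mu$ blocks, the cardinals $|Y\cap K_{n,\xi}|$ are unbounded in $\kappa$. So they converge to $\kappa$ along some infinite partial function $\omega\to\mu$. That function has infinite intersection with some $f\in\mathcal F$, and then $|Y\cap A_f|=\kappa$. We have found a $\kappa$-mad family whose size is between $\mu$ and $2^\mu<\kappa$.

Take such a family for $\mu=\omega$ and pick distinct members $A_1,A_2,\dots$ of it. Replace each $A_n$ by a $\kappa$-mad family of subsets of $A_n$ whose size is in $[\kappa_n,\kappa)$. The result is $\kappa$-mad and has size $\kappa$.
\end{proof}

\subsection{The partition relation}

Here we follow the method of Mathias \cite{Happy}, as adapted to Prikry sequences in \cite{Kaf,PT}.

\begin{fact}\label{fact: Prikry}
Let $\mathcal U\in V$ be a normal measure on $\kappa$, and consider Prikry forcing with $\mathcal U$.
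\begin{enumerate}
\item \textup{(Prikry \cite{Prikry})} Every sentence of the forcing language is decided by a condition of the form $\langle\emptyset,A\rangle$.
\item \textup{(Mathias \cite{Mathias})} If $x\s\kappa$ has order type $\omega$ and $x\setminus A$ is finite for all $A\in\mathcal U$, then the conditions $\langle s,A\rangle$ such that $s$ is an initial segment of $x$ and $x\setminus s\s A$ form a generic filter, whose Prikry sequence is $x$.
\end{enumerate}
\end{fact}

\begin{theorem}
In $N$, $\kappa\xrightarrow{\mathrm{OD}}(\omega)^\omega_{V_\mu}$ for every $\mu<\kappa$.
\end{theorem}
\begin{proof}
Let $c\colon[\kappa]^\omega\to V_\mu$ be ordinal definable in $N$. By Corollary~\ref{cor: codes}(3) there is a family $\langle\psi_b\mid b\in V_\mu\rangle\in V$ of quantifier-free formulas with $c(x)=b\iff\psi_b(x)$. Let $\mathcal U$ be the normal measure on $\kappa$ derived from $j$, and let $\dot x$ name the Prikry sequence. Since $|V_\mu|<\kappa$, a single condition $\langle\emptyset,A\rangle$ decides every $\psi_b(\dot x)$.

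If $A'\in\mathcal U$, then $\nu(\kappa)\in A'$ for almost all objects $\nu$, so $F_\kappa\setminus A'$ is finite by density. Let $h=F_\kappa\cap A$. Each $x\in[h]^\omega$ is the Prikry sequence of a generic filter containing $\langle\emptyset,A\rangle$. By absoluteness, $c(x)=b$ if and only if $\langle\emptyset,A\rangle\Vdash\psi_b(\dot x)$. This does not depend on $x$.
\end{proof}

\begin{remark}
Poveda and Thei \cite[\S4]{PT} ask whether the relation holds for all colorings in $N$. It does not, even with two colors. Using a well-ordering of $V_\kappa$ in $N$, choose a representative from each class of bounded subsets of $\kappa$ modulo finite sets. Color a bounded $x\in[\kappa]^\omega$ in the classical way, by the parity of its symmetric difference with its representative. Give an unbounded $x$ the color of $\{n\mid x\cap[\kappa_n,\kappa_{n+1})\neq\emptyset\}$. In the first case the color changes when a point is removed from $x$. In the second it changes when a nonempty piece $x\cap[\kappa_n,\kappa_{n+1})$ is removed.
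\end{remark}

\subsection{Measurability and the club filter}

Assume now that $U\in V$ is a normal measure on $\lambda$. Let $N_U=L(\Pk,U)$ and
$$U^*=\{Y\in\mathcal P(\lambda)\cap N_U\mid\exists A\in U\ (A\s Y)\}\in N_U.$$

\begin{fact}[L\'evy--Solovay \cite{LS}]\label{fact: LS}
In an extension of $V$ by a forcing of size less than $\lambda$, the filter generated by $U$ is a normal measure on $\lambda$.
\end{fact}

\begin{theorem}\label{thm: measurable}
In $N_U$, $U^*$ is a normal measure on $\lambda=\kappa^+$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor: codes}(2), each subset of $\lambda$ in $N_U$, and each sequence in $N_U$ of at most $\lambda$ such subsets, belongs to some $V[G_d]$. Apply Fact~\ref{fact: LS} there.
\end{proof}

This is $(\aleph)$. For $(\beth)$, let $R=(E^\lambda_{\mathrm{Reg}})^V\in U$ be the set of $V$-regular cardinals below $\lambda$. Recall that $\mathrm{Cub}_\lambda\res R$ is generated by the sets $C\cap R$ with $C$ a club. As in \cite{PT}, we use the poset of Ben-Neria and Hayut \cite[\S7]{BH}. We verify its distributivity by the method of Abraham and Shelah \cite{AS}.

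\begin{theorem}
There is a $\lambda$-distributive $\CC\in V[G]$ such that, whenever $H\s\CC$ is generic over $V[G]$, we have in $V[G\ast H]$ that $L(\Pk,U)=N_U$ and $(\mathrm{Cub}_\lambda\res R)\cap N_U=U^*$.
\end{theorem}
\begin{proof}
Conditions in $\CC$ are pairs $\langle c,A\rangle$, where $c$ is a nonempty closed bounded subset of $\lambda$ and $A\in U$. Let $\langle c',A'\rangle\leq\langle c,A\rangle$ if $c'$ end-extends $c$, $A'\s A$ and $(c'\setminus c)\cap R\s A$. Call $\max c$ the \emph{top} of the condition. Every condition has extensions with arbitrarily large tops. By Lemma~\ref{lem: capturing}(1) and Fact~\ref{fact: LS}, the intersection of at most $\kappa$ members of $U$ contains a member of $U$. Therefore:
\begin{itemize}
\item[$(*)$] A decreasing sequence of conditions $\langle c_i,A_i\rangle$ of limit length ${<}\kappa$, whose tops have supremum $\delta$, has a lower bound provided that $\delta\notin R$ or $\delta\in\bigcap_iA_i$.
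\end{itemize}

In both claims below, $\langle X_\delta\mid\delta<\lambda\rangle$ is a continuous increasing chain of elementary submodels of $\langle H_\chi,\in,\lhd\rangle$ of size $\kappa$, where $\chi$ is large and $\lhd$ is a well-ordering. We choose it so that $X_0$ contains $\CC$ and the objects given at the start of the proof of the claim, and so that its union includes $V_\lambda$. Let $C$ be a club of limit ordinals $\delta>\kappa$ with $X_\delta\cap\lambda=\delta$ and $V_\delta\s X_\delta$.

\begin{claim}
$\CC$ is $\lambda$-distributive.
\end{claim}
\begin{proof}[Proof of claim]
Since $\lambda=\kappa^+$ and $\kappa$ is singular, it suffices to treat a regular uncountable $\mu<\kappa$, dense open sets $\langle D_i\mid i<\mu\rangle$, and a condition $p_0$. Let $\delta$ be a limit point of $C$ of cofinality $\mu$. By Lemma~\ref{lem: cardinals}(3), $\cf^V(\delta)<\kappa$, so $V$ contains a club in $\delta$ of size ${<}\kappa$. Inside the intersection of this club with $C$, choose a continuous increasing sequence $\langle\delta_i\mid i<\mu\rangle$ with supremum $\delta_\mu=\delta$. This sequence is in $V$ by Lemma~\ref{lem: cardinals}(1). In particular $\delta_i\notin R$ for limit $i\leq\mu$.

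Let $p_{i+1}$ be the $\lhd$-least extension of $p_i$ in $D_i$ with top above $\delta_i$. At a limit $i$, let $p_i$ be the $\lhd$-least lower bound of the earlier conditions. As long as the construction continues, $p_{i+1}$ is definable from parameters in $X_0$ and from $\langle\delta_k\mid k\leq i\rangle\in V_{\delta_{i+1}}\s X_{\delta_{i+1}}$. So its top is below $\delta_{i+1}$. At a limit $i\leq\mu$ the earlier tops therefore have supremum $\delta_i\notin R$, and a lower bound exists by $(*)$. The condition $p_\mu$ lies in every $D_i$.
\end{proof}

\begin{claim}
$\CC$ forces that $R$ is stationary.
\end{claim}
\begin{proof}[Proof of claim]
Let $p_0$ force that $\dot K$ is a club in $\lambda$. Since $|\PP|=\lambda$, there is in $V$ a sequence $\langle A_\xi\mid\xi<\lambda\rangle$ of members of $U$ which lists all of $U\cap\bigcup_\delta X_\delta$. For club many $\delta$ we have $U\cap X_\delta\s\{A_\xi\mid\xi<\delta\}$. The set $\{\delta\in R\setminus\kappa\mid\forall\xi<\delta\ (\delta\in A_\xi)\}$ is in $U$, so it is stationary in $V[G]$ by Lemma~\ref{lem: capturing}(2). Hence some $\delta\in C\cap R$ belongs to every member of $U\cap X_\delta$.

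By Lemma~\ref{lem: cardinals}(3), there is a sequence $\langle\gamma_n\mid n<\omega\rangle$ cofinal in $\delta$. Choose $p_{n+1}\leq p_n$ in $X_\delta$ with top above $\gamma_n$ and deciding $\min(\dot K\setminus\gamma_n)$. The tops and the decided values are below $\delta$. By $(*)$ the $p_n$ have a lower bound, and it forces $\delta\in\dot K\cap R$.
\end{proof}

By the first claim, $\CC$ preserves the regularity of $\lambda$ and adds no subsets of $\kappa$, so $L(\Pk,U)$ is unchanged. The union $C_H$ of the first coordinates of $H$ is a club, and by density $(C_H\cap R)\setminus A$ is bounded for each $A\in U$. Thus $U^*\s\mathrm{Cub}_\lambda\res R$. The latter filter is proper by the second claim, and $U^*$ is an ultrafilter of $N_U$ by Theorem~\ref{thm: measurable}. So the two agree on $N_U$.
\end{proof}

This proves $(\beth)$ and completes the proof of Theorem~\ref{thm: main}.

\section{An open question}\label{sec: questions}

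Solovay's analysis covers all sets of reals that are ordinal definable in the L\'evy extension. Lemma~\ref{lem: terms} reaches only the sets constructible from $\Pk$ and a set in $V$, and our argument does not settle the following.

\begin{question}
Is every subset of $\Pk$ that is ordinal definable in $V[G]$ defined by a quantifier-free formula of $\mathcal L$?
\end{question}

\begin{thebibliography}{DPT24}

\bibitem[AS83]{AS}
U.~Abraham and S.~Shelah, \emph{Forcing closed unbounded sets}, J. Symbolic Logic \textbf{48} (1983), 643--657.

\bibitem[BH23]{BH}
O.~Ben-Neria and Y.~Hayut, \emph{On $\omega$-strongly measurable cardinals}, Forum Math. Sigma \textbf{11} (2023), e19.

\bibitem[DPT24]{DPT}
V.~Dimonte, A.~Poveda and S.~Thei, \emph{The Baire and perfect set properties at singulars cardinals}, arXiv:2408.05973.

\bibitem[EH75]{EH}
P.~Erd\H os and S.~H. Hechler, \emph{On maximal almost-disjoint families over singular cardinals}, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai \textbf{10}, North-Holland, 1975, 597--604.

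\bibitem[GM16]{GM}
M.~Gitik and C.~Merimovich, \emph{Some applications of supercompact extender based forcings to HOD}, arXiv:1608.00356.

\bibitem[Kaf94]{Kaf}
G.~Kafkoulis, \emph{The consistency strength of an infinitary Ramsey property}, J. Symbolic Logic \textbf{59} (1994), 1158--1195.

\bibitem[Kan14]{Kanovei}
V.~Kanovei, \emph{A generalization of Solovay's $\Sigma$-construction}, arXiv:1402.0961.

\bibitem[LS67]{LS}
A.~L\'evy and R.~M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.

\bibitem[Mat73]{Mathias}
A.~R.~D. Mathias, \emph{On sequences generic in the sense of Prikry}, J. Austral. Math. Soc. \textbf{15} (1973), 409--414.

\bibitem[Mat77]{Happy}
A.~R.~D. Mathias, \emph{Happy families}, Ann. Math. Logic \textbf{12} (1977), 59--111.

\bibitem[Mer11]{Mer}
C.~Merimovich, \emph{Supercompact extender based Prikry forcing}, Arch. Math. Logic \textbf{50} (2011), 591--602.

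\bibitem[Pri70]{Prikry}
K.~Prikry, \emph{Changing measurable into accessible cardinals}, Dissertationes Math. \textbf{68} (1970).

\bibitem[PT25]{PT}
A.~Poveda and S.~Thei, \emph{Combinatorics in higher Solovay models}, arXiv:2509.18991.

\bibitem[ShT17]{ShiTrang}
X.~Shi and N.~Trang, \emph{$I_0$ and combinatorics at $\lambda^+$}, Arch. Math. Logic \textbf{56} (2017), 131--154.

\bibitem[Sol70]{Sol70}
R.~M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

\bibitem[StT25]{ST}
C.~Straffelini and S.~Thei, \emph{Higher Solovay models}, arXiv:2507.19129.

\end{thebibliography}

\end{document}
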